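\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage{thmtools}
\usepackage[capitalize,nameinlink]{cleveref}

\declaretheorem[name=Theorem, parent=section]{theorem}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Definition, sibling=theorem, style=definition]{definition}
\declaretheorem[name=Example, sibling=theorem, style=definition]{example}

\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\ACR}{ACR}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
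\newcommand{\un}[1]{\langle #1\rangle}

\title{The asymptotic commutative rank of a tensor\\ is a minimum over chains of flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic commutative rank of tensors of every order $k\geq3$ over every field. It is the minimum of an explicit family of points in Strassen's asymptotic spectrum, the chain functionals, each of which interpolates between the flattening ranks of a nested family of cuts. No smaller closed family has this property. A formula was known only for $k=3$ (Christandl, Lysikov and Zuiddam, 2023; Alman, Li and Pratt, 2026). For $k\geq4$, Alman, Li and Pratt proved that a suitable family of spectral points exists and that the singleton quantum functionals do not suffice, and they left the family unidentified.

The proof rests on a single-copy duality: either a tensor splits into parts with small flattening ranks along a chain, or generic linear maps on its legs leave a flattening of large rank. To prove and apply this duality we adapt the subspace averaging and reverse monotonicity arguments with which Vrana and Zuiddam showed that the asymptotic spectrum is connected.

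The same method gives three more results, for every order and every field:
\begin{enumerate}[(1)]
\item Chain functionals decide all asymptotic restrictions from an arbitrary tensor to a star tensor, that is, to a product of identity matrices between one leg and each of the others.
\item Every spectral point is bounded below by a power of a chain functional, which can be read off from its values on $k-1$ matrices.
\item The spectral points that are minimal on the path tensor are exactly the chain functionals along that path.
\end{enumerate}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In 1967 Edmonds \cite{Edm67} asked how to find the rank of a matrix whose entries are linear forms. This \emph{commutative rank} has since become a basic quantity in polynomial identity testing and in the theory of matrix spaces. It extends to matrices of multilinear forms, that is, to tensors of any order \cite{MZ26}. In quantum information it is the largest Schmidt rank that two parties can share, with nonzero probability, once all other parties have measured their systems \cite{CDS10}.

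Commutative rank is supermultiplicative, often strictly, so one asks for its growth rate on Kronecker powers. For three legs the answer is known, and it is a minimum over a segment in Strassen's asymptotic spectrum \cite{CLZ23,ALP26}. From four legs on there are cuts between the two distinguished legs that cross each other, and to our knowledge no formula was available over any field.

Our main result is a formula for all orders and all fields. It shows that crossing cuts never have to be combined: interpolating along nested cuts is enough. We first give the background and then state the results.

\subsubsection*{Commutative rank and the asymptotic spectrum}

Fix a field $\FF$ and an integer $k\geq3$, and put $m=k-1$. A tensor is an element $t\in V_1\otimes\cdots\otimes V_k$, where the $V_i$ are nonzero finite-dimensional spaces over $\FF$. We write $s\leq t$ if $s$ is a \emph{restriction} of $t$, that is, the image of $t$ under linear maps on the legs. We write $\oplus$ for the direct sum, $\otimes$ for the Kronecker product, and $\un{r}$ for the unit tensor $\sum_{x=1}^re_x\otimes\cdots\otimes e_x$. For $i\neq j$, the tensor $\un{r}_{ij}$ is the $r\times r$ identity matrix on the legs $i$ and $j$, with all other legs one-dimensional. For $S\subseteq[k]$, the flattening rank $\R_S(t)$ is the rank of $t$ as a matrix with the legs in $S$ on one side and the remaining legs on the other. Thus $\R_\emptyset(t)=1$ for $t\neq0$.

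Contracting the legs $2,\ldots,k-1$ of $t$ with vectors of variables gives a matrix of multilinear forms. Its rank over the field of rational functions is the commutative rank $\CR(t)$. Equivalently, $\CR(t)$ is the largest $r$ with $\un{r}_{1k}\leq t$ over the algebraic closure $\overline\FF$. The \emph{asymptotic commutative rank} is
\[
\ACR(t)\coloneqq\lim_{n\to\infty}\CR(t^{\otimes n})^{1/n}.
\]

A \emph{spectral point} is a map $f$ from tensors to the nonnegative reals that is monotone under restriction, additive under $\oplus$, multiplicative under $\otimes$, and has $f(\un1)=1$. The spectral points, with the topology of pointwise convergence, form the \emph{asymptotic spectrum} $\Delta$. Write $s\lesssim t$ if $s^{\otimes n}\leq\un{2^{o(n)}}\otimes t^{\otimes n}$. Strassen's duality theorem \cite{Str88} (see also \cite{WZ26}) states that $s\lesssim t$ holds exactly when $f(s)\leq f(t)$ for all $f\in\Delta$.

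\subsubsection*{Earlier work on three legs and on higher orders}

For complex $3$-tensors, the asymptotic problem was studied by Li, Qiao, Wang and Duan \cite{LQWD18}. Christandl, Lysikov and Zuiddam \cite{CLZ23} expressed $\ACR$ as a minimum over one edge of the triangle of quantum functionals \cite{CVZ23}, and Vrana \cite{Vra25} determined error exponents for the corresponding entanglement transformation. Alman, Li and Pratt \cite{ALP26} treated $3$-tensors over every field by Harder--Narasimhan filtrations. They proved that the support functionals on an edge of the triangle are spectral points, that their minimum is $\ACR$, and that they are the only spectral points with $f(\un2_{13})=2$.

For $k\geq4$, they proved that $\ACR$ is the minimum over \emph{some} subset of $\Delta$, and that the singleton quantum functionals are not enough. They concluded that further spectral points remained to be identified \cite[Section~1.1]{ALP26}. Moshkovitz and Zhu \cite{MZ26} showed that $\CR$ is equivalent, up to a factor depending on $k$, to a partition rank that uses all cuts between the two distinguished legs, crossing or not.

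Over $\CC$, Vrana and Zuiddam \cite{VZ26} proved that the non-crossing upper quantum functionals of \cite{CVZ23} are spectral points, extending \cite{BCF+26}. This gives upper bounds on $\ACR$, but no lower bounds. Lower bounds require restrictions to be constructed, and the difficulty is that these functionals are defined by projections on groups of legs, which a restriction cannot apply.

There is a parallel theory for approximate transformations by local operations and classical communication. In that model the rate of assisted entanglement is the smallest entropy of a cut \cite{SVW05,HOW07}, and Yang and Eisert \cite{YE09} described the rates at which one party can share entangled pairs with each of the others. Those rates depend on an inner product, whereas the quantities studied here are invariant under all changes of basis on the legs.

\subsubsection*{New results}

\begin{itemize}
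\item We identify the spectral points whose minimum is $\ACR$, and show that every one of them is needed. This settles the problem left open in \cite{ALP26}.
\item We determine all asymptotic restrictions from an arbitrary tensor to a star tensor.
\item We bound every spectral point from below, and we determine the part of $\Delta$ that is minimal on the path tensor. It is a simplex of dimension $k-2$.
\item All of this follows from a duality theorem for a single copy of a tensor, which loses only a polylogarithmic factor for generic weights.
\end{itemize}

\subsection{Chain functionals and commutative rank}

A vector $w\in[0,1]^m$ defines a chain of sets $S_w(\tau)=\{i\in[m]:w_i>\tau\}$ with $\tau\in[0,1]$. Logarithms are to base $2$. For $t\neq0$ define $P_w(t)$ by
\[
\log P_w(t)\coloneqq\int_0^1\log\R_{S_w(\tau)}(t)\,d\tau .
\]
If $w_1\geq\cdots\geq w_m$ and we put $w_{m+1}=0$, then $P_w=\prod_{l=1}^m\R_{[l]}^{w_l-w_{l+1}}$. The \emph{chain cost} of $t$ and its regularisation are
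\[
C_w(t)\coloneqq\min\Bigl\{\sum_jP_w(t_j):t=\sum_jt_j,\ t_j\neq0\Bigr\},
\qquad
F_w(t)\coloneqq\lim_{n\to\infty}C_w(t^{\otimes n})^{1/n},
\]
with $C_w(0)=F_w(0)=0$. If $\max_iw_i=1$, we call $F_w$ a \emph{chain functional}. Over $\CC$, it is the non-crossing upper quantum functional of the chain, by \cite[Corollary~6.12]{VZ26}, from which we take this formula.

\begin{theorem}[\cref{th:spectral,th:acr,th:minimal}]\label{th:intro-acr}
Over every field, the chain functionals are spectral points, and every tensor $t$ satisfies
\[
\ACR(t)=\min\{F_w(t):w\in[0,1]^m,\ w_1=1\}.
\]
Every closed subset of $\Delta$ whose pointwise minimum is $\ACR$ contains all $F_w$ with $w_1=1$.
\end{theorem}

\subsection{Asymptotic restrictions to star tensors}

For a vector $b$ of $m$ positive integers, the \emph{star tensor} is $\un{b}_\star\coloneqq\un{b_1}_{1k}\otimes\cdots\otimes\un{b_m}_{mk}$. For a positive vector $g$ we write $g^w=\prod_ig_i^{w_i}$, and we divide vectors coordinatewise. Commutative rank concerns the stars with $b=(r,1,\ldots,1)$. The formula for it is a special case of the following theorem.

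\begin{theorem}[\cref{th:star}]\label{th:intro-star}
We have $\un{b}_\star\lesssim t\otimes\un{a}_\star$ if and only if $(b/a)^w\leq F_w(t)$ for every $w\in[0,1]^m$ with $\max_iw_i=1$.
\end{theorem}

\subsection{A lower bound and a rigidity theorem for spectral points}

For $f\in\Delta$ define $w(f)\in[0,1]^m$ by $w(f)_i=\log f(\un2_{ik})$. The \emph{path tensor} is $\mathsf{P}\coloneqq\un2_{12}\otimes\un2_{23}\otimes\cdots\otimes\un2_{k-1,k}$. It restricts to $\un2$, so $f(\mathsf P)\geq2$ for all $f\in\Delta$.

\begin{theorem}[\cref{th:lower,th:rigid}]\label{th:intro-rigid}
Every $f\in\Delta$ satisfies $f\geq F_{w(f)}$. Moreover, $f(\mathsf P)=2$ if and only if $f=F_w$ for some $w$ with $1=w_1\geq\cdots\geq w_m\geq0$.
\end{theorem}

For $k=3$, the second assertion is contained in the uniqueness theorem of \cite{ALP26}.

\subsection{The hashing theorem}

Let $N=\prod_{i=1}^m\dim V_i$. For each $i\leq m$, we attach an identity matrix of size $a_i$ between the legs $i$ and $k$, and then map leg $i$ linearly to a space of dimension $b_i$. We call this a \emph{hash}. Its \emph{value} is the rank of the last leg afterwards, normalised by $a^{-w}b^{w-1}$. Let $A_w(t)$ be the largest value of a hash whose sizes lie on a dyadic grid (\cref{def:A}). It is easy to see that $A_w\leq C_w$. The core of the paper is a converse.

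\begin{theorem}[\cref{th:hashing}]\label{th:intro-hashing}
Let $\FF$ be infinite, and let $w\in(0,1)^m$ have distinct coordinates. There is a constant $c$, depending only on $w$, such that $C_w(t)\leq(2+\log N)^cA_w(t)$ for all tensors $t$.
\end{theorem}

We will remove the legs one at a time, by increasing weight. This order, and the use of borrowed identity matrices, come from state merging and entanglement combing \cite{HOW07,YE09}. When we remove leg $m$, the legs $1,\ldots,m-1$ cannot be treated as one leg, since only product maps may be applied to them.

The idea that overcomes this is from \cite[Lemmas~3.6--3.8]{VZ26}. There, an invariant supermodular function on subspaces is shown to have an invariant maximiser, and it is deduced that a few translates of a subspace intersect in zero, so that a restriction can be undone by a few copies. We apply that argument to the generic rank of a hash instead of to an average over a finite group. It shows that a few product maps together determine the whole quotient by one subspace, and the induction hypothesis shows that this subspace is negligible (\cref{lem:kernels}). On the quotient we can use Flanders' classical argument for matrix spaces \cite{Fla62}. A dyadic decomposition, as in the real interpolation method \cite{BL76}, finishes the induction. The reverse monotonicity of \cite{VZ26} then enters a second time, to turn a hash of large value into a star tensor (\cref{lem:reverse}).

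\section{Chain costs and hashes}\label{sec:prelim}

In this section we will collect the elementary properties of the two quantities that the hashing theorem compares. Here and in \cref{sec:hashing} we allow every $m\geq1$.

Write $V_S=\bigotimes_{i\in S}V_i$, $N=\dim V_{[m]}$ and $\lambda=2+\log N$. The \emph{support} of a tensor $t$ is the smallest subspace $U\subseteq V_{[m]}$ with $t\in U\otimes V_k$. Tensors with the same support restrict to each other, so we may write $\R_S(U)$, $P_w(U)$, $C_w(U)$ and $F_w(U)$. For $S\subseteq[m]$, the number $\R_S(U)$ is the dimension of $\supp_S(U)$, the smallest $Y\subseteq V_S$ with $U\subseteq Y\otimes V_{[m]\setminus S}$. We will often use that a sum of tensors in one space is a restriction of their direct sum.

\subsection{Chain costs}

In terms of subspaces, $C_w(U)$ is the minimum of $\sum_jP_w(U_j)$ over all \emph{covers} of $U$, that is, over all lists of nonzero $U_j\subseteq V_{[m]}$ with $U\subseteq\sum_jU_j$. Indeed, the supports of the terms of a decomposition form a cover. Conversely, for a cover there are linear maps $\pi_j:U\to U_j$ whose sum is the inclusion of $U$, and applying them to $t$ gives a decomposition of no larger cost. The minimum exists because $P_w$ takes finitely many values on these subspaces, all at least $1$.

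\begin{lemma}\label{lem:cost}
Let $v,w\in[0,1]^m$.
\begin{enumerate}[\upshape(i)]
\item $C_w$ is monotone, subadditive under $\oplus$ and submultiplicative under $\otimes$. For $U\neq0$ we have $1\leq C_w(U)\leq P_w(U)\leq N$.
\item $C_w(U)\leq N^{\|w-v\|_1}C_v(U)$.
\item Every $U$ has a cover by at most $\lambda^m$ subspaces $U_j$ with $P_w(U_j)\leq2C_w(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Flattening ranks are monotone and multiplicative, and they lie in $[1,N]$ on nonzero subspaces. Apply the restriction to a decomposition, take the union of two decompositions, or take their product.

(ii) The sets $S_w(\tau)$ and $S_v(\tau)$ differ on a set of $\tau$ of measure at most $\|w-v\|_1$.

(iii) Take an optimal cover. There are at most $m$ distinct nonempty sets $S=S_w(\tau)$. Sort the members of the cover into classes by the numbers $\lfloor\log\R_S\rfloor$ for these sets. This gives at most $\lambda^m$ classes. Let a class have $n$ members, with sum $U'$. Then every member $U''$ satisfies $\R_S(U')\leq2n\R_S(U'')$ for all these $S$, and hence $P_w(U')\leq2nP_w(U'')$. Averaging over the members gives $P_w(U')\leq2C_w(U)$.
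\end{proof}

By Fekete's lemma the limit defining $F_w(t)$ exists and equals $\inf_nC_w(t^{\otimes n})^{1/n}$. So $F_w$ is monotone and submultiplicative, $F_w(t^{\otimes n})=F_w(t)^n$, and $F_w\leq C_w$.

\begin{lemma}\label{lem:weights}
Let $t\neq0$, $w\in[0,1]^m$ and $0<u\leq1$, and let $w\wedge u$ have the coordinates $\min\{w_i,u\}$. Then $F_w(t)$ is continuous in $w$, and we have $F_{uw}(t)=F_w(t)^u$ and $F_{w\wedge u}(t)\leq F_w(t)$.
\end{lemma}
\begin{proof}
\Cref{lem:cost}~(ii), applied to powers, gives $F_w(t)\leq N^{\|w-v\|_1}F_v(t)$. Since $P_{uw}=P_w^u$, \cref{lem:cost}~(iii) gives $C_{uw}\leq\lambda^m(2C_w)^u$ and $C_w\leq\lambda^m(2C_{uw})^{1/u}$. On $t^{\otimes n}$ the factor $\lambda^m$ is polynomial in $n$, so $F_{uw}=F_w^u$. Finally, $P_{w\wedge u}\leq P_w$.
\end{proof}

\subsection{Hashes}

For a vector $a$ of $m$ positive integers, write $\FF^a=\bigotimes_i\FF^{a_i}$ and $|a|=\prod_ia_i$.

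\begin{definition}
A \emph{hash} with sizes $(a,b)$ is a map $L=L_1\otimes\cdots\otimes L_m:V_{[m]}\otimes\FF^a\to\FF^b$, where every $L_i:V_i\otimes\FF^{a_i}\to\FF^{b_i}$ is linear. Its \emph{ratio} is $g=b/a$. For a subspace $U\subseteq V_{[m]}$ let
\[
\rk(L,U)\coloneqq\frac{\dim L(U\otimes\FF^a)}{|a|},\qquad\val_w(L,U)\coloneqq\frac{\rk(L,U)}{g^{1-w}},
\]
where $g^{1-w}=\prod_ig_i^{1-w_i}$. For a tensor we take $U$ to be its support.
\end{definition}

The function $\rk(L,\cdot)$ is monotone and subadditive. If $L$ and $L'$ are hashes for $s$ and $t$, then $L\otimes L'$ is a hash for $s\otimes t$, and its value is the product of their values.

\begin{lemma}\label{lem:cut}
Let $L$ be a hash of ratio $g$. Then $\rk(L,U)\leq\R_S(U)\prod_{i\in[m]\setminus S}g_i$ for every $S\subseteq[m]$, and $\val_w(L,U)\leq F_w(U)$.
\end{lemma}
\begin{proof}
The legs in $S$ contribute a space of dimension at most $\R_S(U)\prod_{i\in S}a_i$, and the other legs one of dimension at most $\prod_{i\notin S}b_i$. Dividing by $|a|$ gives the first claim. The geometric mean of these bounds over $S=S_w(\tau)$ is $P_w(U)g^{1-w}$. By subadditivity, $\val_w(L,U)\leq C_w(U)$. Apply this to $L^{\otimes n}$ and take $n$th roots.
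\end{proof}

\begin{definition}\label{def:A}
For $g\in(2^\ZZ)^m$, a \emph{$g$-hash} is a hash with sizes $a_i=\max\{1,1/g_i\}$ and $b_i=\max\{1,g_i\}$. Let $r_g(U)$ be the maximum of $\rk(L,U)$ over all $g$-hashes, and let
\[
A_w(U)\coloneqq\sup_{g\in(2^\ZZ)^m}\frac{r_g(U)}{g^{1-w}}.
\]
\end{definition}

The function $r_g$ is monotone and subadditive, and $r_g(U)\leq\dim U$. For $U\neq0$ we have $1\leq A_w(U)\leq F_w(U)$, where the first inequality comes from $g=(1,\ldots,1)$. Let $\Gamma$ be the set of $g\in(2^\ZZ)^m$ with $1/(2\dim V_i)<g_i<2\dim V_i$ for all $i$. It has at most $(2\lambda)^m$ elements.

\begin{lemma}\label{lem:grid}
The supremum defining $A_w(U)$ is attained on $\Gamma$, and $A_v(U)\leq(2N)^{\|w-v\|_1}A_w(U)$.
\end{lemma}
\begin{proof}
If $g_i\geq2\dim V_i$, then the image of $L_i$ fits into $\FF^{b_i/2}$. So halving $g_i$ does not decrease $r_g(U)$, and it does not increase $g^{1-w}$. If $1/g_i\geq2\dim V_i$, then $L_i$ is a bilinear form of rank at most $\dim V_i$, so it factors through a surjection $\FF^{a_i}\to\FF^{a_i/2}$. So doubling $g_i$ at least doubles $r_g(U)$, and it at most doubles $g^{1-w}$. This proves the first claim. The second follows because $1/(2N)\leq g_i\leq2N$ on $\Gamma$.
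\end{proof}

\section{The hashing theorem}\label{sec:hashing}

Throughout this section $\FF$ is infinite. We will prove the following theorem by induction on $m$, after two lemmas.

\begin{theorem}\label{th:hashing}
Let $w\in(0,1)^m$ have distinct coordinates. There is a constant $c$, depending only on $w$, such that $C_w(U)\leq\lambda^cA_w(U)$ for all spaces $V_1,\ldots,V_m$ and all subspaces $U\subseteq V_{[m]}$.
\end{theorem}

\subsection{Intersecting the kernels of hashes}

The first lemma says that a few hashes together determine a quotient $E/Z$ completely, where $Z$ is a subspace on which every hash has small rank. Its proof follows the proofs of \cite[Lemmas~3.6 and~3.7]{VZ26}.

\begin{lemma}\label{lem:kernels}
Let $E\subseteq V_{[m]}$, let $g\in\Gamma$ have sizes $(a,b)$, let $0<\delta<1$, and let $q$ be an integer with $q>\delta^{-1}\ln(2^mN^2)$. There are a subspace $Z\subseteq E$ and $g$-hashes $L^1,\ldots,L^q$ such that
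\begin{enumerate}[\upshape(i)]
\item $(E\otimes\FF^a)\cap\ker L^1\cap\cdots\cap\ker L^q\subseteq Z\otimes\FF^a$,
\item $r_g(Z)\leq\delta^{\min_iw_i}\,C_w(E)\,g^{1-w}$ for every $w\in[0,1]^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a subspace $K\subseteq E\otimes\FF^a$, let $r(K)$ be the maximum of $\dim L(K)$ over all $g$-hashes $L$, and let
\[
\Psi(K)\coloneqq\delta\dim K-r(K).
\]
The tuples $(L_1,\ldots,L_m)$ that attain $r(K)$ form a nonempty Zariski-open subset of a vector space. As $\FF$ is infinite, one hash attains $r$ on any finite list of subspaces. Every linear map $L$ satisfies
\[
\dim L(K+K')+\dim L(K\cap K')\leq\dim L(K)+\dim L(K').
\]
Hence $\Psi$ is supermodular: $\Psi(K+K')+\Psi(K\cap K')\geq\Psi(K)+\Psi(K')$.

The function $\Psi$ takes finitely many values. Let $K^*$ be a maximiser of largest dimension. By supermodularity the sum of two maximisers is a maximiser, so $K^*$ contains all of them. The group $\prod_i\GL(\FF^{a_i})$ acts on $E\otimes\FF^a$ and permutes the $g$-hashes, so it preserves $\Psi$ and therefore $K^*$. Its image spans $\End(\FF^a)$. Hence $K^*=Z\otimes\FF^a$ for some $Z\subseteq E$.

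(i) We construct subspaces $E\otimes\FF^a=K_0\supseteq K_1\supseteq\cdots\supseteq K^*$. Given $K_{j-1}$, let $L^j$ attain $r$ on both $K_{j-1}$ and $K^*$, and let $K_j=\{x\in K_{j-1}:L^jx\in L^j(K^*)\}$. Since $\Psi(K_{j-1})\leq\Psi(K^*)$,
\[
\dim(K_{j-1}/K_j)=r(K_{j-1})-r(K^*)\geq\delta\dim(K_{j-1}/K^*).
\]
So $\dim(K_q/K^*)\leq(1-\delta)^q|a|\dim E<1$, using $|a|\leq2^mN$. Thus $K_q=K^*$, and $K_q$ contains the intersection in (i).

(ii) For every $E'\subseteq E$, the inequality $\Psi(E'\otimes\FF^a)\leq\Psi(K^*)$ gives
\begin{equation}\label{eq:Z}
r_g(Z)\leq r_g(E')+\delta\dim(E/E').
\end{equation}
Let $E_1,\ldots,E_n$ be an optimal cover of $E$ for $C_w$. Let $J$ be the set of $j$ with $r_g(E_j)\leq\delta\dim E_j$, and take $E'=E\cap\sum_{j\in J}E_j$. Then $r_g(E')\leq\sum_{j\in J}r_g(E_j)$ and $\dim(E/E')\leq\sum_{j\notin J}\dim E_j$. So \eqref{eq:Z} gives
\[
r_g(Z)\leq\sum_{j=1}^n\min\{r_g(E_j),\delta\dim E_j\}.
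\]
By \cref{lem:cut}, the $j$th term is at most $\R_S(E_j)\prod_{i\notin S}g_i$ for every $S\subseteq[m]$. For $S=[m]$ it is at most $\delta$ times this bound. We have $S_w(\tau)=[m]$ for $\tau<\min_iw_i$. Taking the geometric mean over $\tau$, the $j$th term is at most $\delta^{\min_iw_i}P_w(E_j)g^{1-w}$. Summing over $j$ gives (ii).
\end{proof}

\subsection{Removing the last leg}

The second lemma treats the quotient $E/Z$ as if it were a single leg.

\begin{lemma}\label{lem:remove}
Let $m\geq2$, let $Z\subseteq E\subseteq V_{[m-1]}$, and let $U\subseteq E\otimes V_m$. Let $g\in(2^\ZZ)^{m-1}$, and let $L^1,\ldots,L^q$ be $g$-hashes on the first $m-1$ legs that satisfy \cref{lem:kernels}~(i). Then for every $h\in2^\ZZ$ there are subspaces $X\subseteq U$ and $Z\subseteq Y\subseteq E$ with $X\subseteq Y\otimes V_m$ and
\[
\dim(U/X)\leq q\,r_{(g,h)}(U),\qquad h\dim(Y/Z)\leq q\,r_{(g,h)}(U).
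\]
\end{lemma}
\begin{proof}
Let $(a,b)$ be the sizes of $g$, and let $\alpha=\max\{1,1/h\}$ and $\beta=\max\{1,h\}$. Every linear map $L_m:V_m\otimes\FF^\alpha\to\FF^\beta$ induces a map
\[
M(L_m):U\otimes\FF^\alpha\to(E/Z)\otimes\FF^\beta .
\]
These maps form a linear space $\mathcal M$. We first bound their ranks. Let $I\subseteq E\otimes\FF^\beta$ be the image of $U\otimes\FF^\alpha$ under $\Id\otimes L_m$. On $E\otimes\FF^a\otimes\FF^\beta$, the common kernel of the maps $L^j\otimes\Id$ lies in $Z\otimes\FF^a\otimes\FF^\beta$. So the joint rank of these maps on $I\otimes\FF^a$ is at least $|a|\operatorname{rank}M(L_m)$. Each $L^j\otimes L_m$ is a $(g,h)$-hash, so this joint rank is at most $q|a|\alpha\,r_{(g,h)}(U)$. Hence
\begin{equation}\label{eq:rankM}
\operatorname{rank}M\leq q\alpha\,r_{(g,h)}(U)\quad\text{for all }M\in\mathcal M.
\end{equation}

Let $M_0\in\mathcal M$ have maximal rank $\rho$. Then $M(\ker M_0)\subseteq\operatorname{im}M_0$ for all $M\in\mathcal M$ \cite{Fla62}. Otherwise, in suitable bases, some minor of $M_0+\varepsilon M$ of size $\rho+1$ has a nonzero linear term in $\varepsilon$, and so it is nonzero for some $\varepsilon\in\FF$.

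The space $\mathcal M$ is closed under composition with $\Id\otimes\End(\FF^\alpha)$ on the right and with $\Id\otimes\End(\FF^\beta)$ on the left. The span of $(\Id\otimes\End(\FF^\alpha))\ker M_0$ has the form $X\otimes\FF^\alpha$. The span of the images of $X\otimes\FF^\alpha$ under $\mathcal M$ then lies in $\operatorname{im}M_0$, and it has the form $(Y/Z)\otimes\FF^\beta$. In particular, contracting $X$ with any functional on $V_m$ gives vectors in $Y$, so $X\subseteq Y\otimes V_m$. Finally $\alpha\dim(U/X)\leq\rho$ and $\beta\dim(Y/Z)\leq\rho$. Now use \eqref{eq:rankM} and $h=\beta/\alpha$.
\end{proof}

\subsection{Proof of the hashing theorem}

\begin{proof}[Proof of \cref{th:hashing}]
Relabel the legs so that $w_1>\cdots>w_m$, and let $U\neq0$. We call a quantity \emph{polylogarithmic} if it is at most $\lambda^c$ for some $c$ that depends only on $w$. Since $\lambda\geq2$, this includes constants.

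For $m=1$, let $g$ be the power of two with $g\leq\dim U<2g$. Then $r_g(U)=g$, so $A_w(U)\geq g^{w_1}\geq C_w(U)/2$.

Let $m\geq2$. Put $s=w_m$ and $A=A_w(U)$, and define $w'\in(0,1)^{m-1}$ by $w'_i=(w_i-s)/(1-s)$. For $g\in(2^\ZZ)^{m-1}$, $h\in2^\ZZ$ and nonzero $X\subseteq V_{[m]}$ we have
\begin{equation}\label{eq:split}
(g,h)^{1-w}=(g^{1-w'}h)^{1-s},\qquad P_w(X)=(\dim X)^s\,P_{w'}(\supp_{[m-1]}X)^{1-s}.
\end{equation}
Write $C'(X)=C_{w'}(\supp_{[m-1]}X)$, and let $\Gamma'$ be the grid for $V_1,\ldots,V_{m-1}$. By induction there is a polylogarithmic $\kappa\geq1$ with $C_{w'}\leq\kappa A_{w'}$ on all subspaces of $V_{[m-1]}$. Define $\delta$ by $\delta^{w'_{m-1}}=1/(2\kappa)$, and let $q=\lfloor\delta^{-1}\ln(2^mN^2)\rfloor+1$. Then $q$ is polylogarithmic.

The proof has three steps. The first halves $C'$, up to an error term, by passing to a subspace of small codimension. The second repeats this. The third combines the resulting subspaces for all scales into a cover.

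\emph{Step 1.} Let $z>0$ and $U_0\subseteq U$. We claim that there is $X\subseteq U_0$ with
\begin{equation}\label{eq:round}
\dim(U_0/X)\leq2|\Gamma'|qAz^{1-s},\qquad C'(X)\leq\tfrac12C'(U_0)+\kappa qAz^{-s}.
\end{equation}
Let $E=\supp_{[m-1]}U_0$. For $g\in\Gamma'$, \cref{lem:kernels} on the first $m-1$ legs gives $q$ hashes and a subspace $Z_g\subseteq E$ with
\[
r_g(Z_g)\leq\frac{C'(U_0)}{2\kappa}\,g^{1-w'}.
\]
Choose $h\in2^\ZZ$ with $z\leq g^{1-w'}h<2z$. By \eqref{eq:split} and the definition of $A$, we have $r_{(g,h)}(U_0)\leq A(g^{1-w'}h)^{1-s}$. So \cref{lem:remove} gives $X_g\subseteq U_0$ and $Y_g\supseteq Z_g$ with $X_g\subseteq Y_g\otimes V_m$ and
\[
\dim(U_0/X_g)\leq2qAz^{1-s},\qquad\dim(Y_g/Z_g)\leq qAz^{-s}g^{1-w'}.
\]
Let $X=\bigcap_{g\in\Gamma'}X_g$. It satisfies the first inequality of \eqref{eq:round}. For every $g\in\Gamma'$ we have $\supp_{[m-1]}X\subseteq Y_g$, and therefore
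\[
r_g(\supp_{[m-1]}X)\leq r_g(Z_g)+\dim(Y_g/Z_g)\leq\Bigl(\frac{C'(U_0)}{2\kappa}+qAz^{-s}\Bigr)g^{1-w'}.
\]
By \cref{lem:grid}, the factor in parentheses bounds $A_{w'}(\supp_{[m-1]}X)$. The induction hypothesis now gives the second inequality of \eqref{eq:round}.

\emph{Step 2.} Apply Step~1 successively $\lceil\log N\rceil+1\leq\lambda$ times, starting from $U$. Since $C'(U)\leq N$, the final subspace $X$ satisfies $C'(X)\leq\frac12+2\kappa qAz^{-s}$. As $C'(X)$ is either $0$ or at least $1$, this implies $C'(X)\leq4\kappa qAz^{-s}$. Let $B=\max\{2\lambda|\Gamma'|q,\,4\kappa q\}$, which is polylogarithmic. Taking $z=2^e$, we obtain for every $e\in\ZZ$ a subspace $X_e\subseteq U$ with
\begin{equation}\label{eq:scales}
\dim(U/X_e)\leq BA\,2^{(1-s)e},\qquad C'(X_e)\leq BA\,2^{-se}.
\end{equation}

\emph{Step 3.} Let $e_0$ be the largest integer with $BA\,2^{(1-s)e_0}<1$, and let $e_1$ be the smallest integer with $BA\,2^{-se_1}<1$. Then $X_{e_0}=U$ and $X_{e_1}=0$. Since $1\leq A\leq N$, we have $e_0<0<e_1$, and $e_1-e_0$ is polylogarithmic.

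For $e_0\leq e<e_1$, let $U_e$ be a complement of $X_{e_0}\cap\cdots\cap X_{e+1}$ in $X_{e_0}\cap\cdots\cap X_e$. Then $U=\sum_eU_e$ and $U_e\subseteq X_e$, and
\[
\dim U_e\leq\dim(U/X_{e+1})\leq2BA\,2^{(1-s)e}.
\]
By \eqref{eq:scales} and \cref{lem:cost}~(iii), the space $\supp_{[m-1]}X_e$ has a cover by at most $\lambda^m$ subspaces $E_{e,j}$ with $P_{w'}(E_{e,j})\leq2BA\,2^{-se}$. Choose linear maps $\pi_j:\supp_{[m-1]}X_e\to E_{e,j}$ whose sum is the inclusion, and let $U_{e,j}=(\pi_j\otimes\Id)U_e$. The nonzero $U_{e,j}$ cover $U$. By \eqref{eq:split}, each of them satisfies
\[
P_w(U_{e,j})\leq\bigl(2BA\,2^{(1-s)e}\bigr)^s\bigl(2BA\,2^{-se}\bigr)^{1-s}=2BA.
\]
Hence $C_w(U)\leq2B(e_1-e_0)\lambda^mA$.
\end{proof}

At the price of a larger factor, the bound holds for all weights at once.

\begin{corollary}\label{cor:uniform}
For every $\varepsilon>0$ there is a constant $c$, depending only on $m$ and $\varepsilon$, such that for all $w\in[0,1]^m$ and all tensors $t$,
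\[
A_w(t)\leq F_w(t)\leq C_w(t)\leq cN^\varepsilon A_w(t).
\]
In particular, $F_w(t)=\lim_{n\to\infty}A_w(t^{\otimes n})^{1/n}$.
\end{corollary}
\begin{proof}
Only the last inequality is new. Fix a finite set of vectors $v\in(0,1)^m$ with distinct coordinates such that every $w$ has $\|w-v\|_1\leq\varepsilon/3$ for one of them. \Cref{lem:cost}~(ii), \cref{th:hashing} and \cref{lem:grid} give $C_w\leq N^{\varepsilon/3}\lambda^{c(v)}(2N)^{\varepsilon/3}A_w$, and $\lambda^{c(v)}=O(N^{\varepsilon/3})$. For the limit, apply the inequalities to $t^{\otimes n}$, take $n$th roots, and let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Chain functionals and the asymptotic spectrum}\label{sec:spectrum}

From now on $\FF$ is arbitrary and $k\geq3$. In this section we will prove that the chain functionals are spectral points and that they bound all spectral points from below.

\subsection{Extension of the field}

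The following lemma lets us use hashes over $\overline\FF$. Its second part goes back to Strassen \cite[Theorem~3.10]{Str88}.

\begin{lemma}\label{lem:field}
Let $s$ and $t$ be tensors over $\FF$.
\begin{enumerate}[\upshape(i)]
\item $F_w(t)$ is the same over $\FF$ and over $\overline\FF$.
\item If $s\leq t$ over $\overline\FF$, then $f(s)\leq f(t)$ for every spectral point $f$ over $\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
A decomposition or a restriction over $\overline\FF$ is defined over an extension $\mathbb K$ of $\FF$ of some finite degree $d$, and so are all its Kronecker powers. Let $\varphi:\mathbb K\to\FF$ be $\FF$-linear with $\varphi(1)=1$.

(i) Applying $\varphi$ to the entries of a matrix multiplies its rank by at most $d$. So a decomposition of $t^{\otimes n}$ over $\mathbb K$ of cost $C$ gives, for every $l$, a decomposition of $t^{\otimes nl}$ over $\FF$ of cost at most $dC^l$. Hence the value over $\FF$ is at most the value over $\overline\FF$. The reverse inequality is clear.

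(ii) Expand the $k$ maps of the restriction $s^{\otimes n}\leq t^{\otimes n}$ in an $\FF$-basis of $\mathbb K$ and apply $\varphi$. This writes $s^{\otimes n}$ as a sum of $d^k$ restrictions of $t^{\otimes n}$ over $\FF$. So $f(s)^n\leq d^kf(t)^n$ for all $n$.
\end{proof}

\subsection{Chain functionals are spectral points}

\begin{theorem}\label{th:spectral}
For every $w\in[0,1]^m$, the function $F_w$ is monotone and multiplicative, and $F_w(\un{b}_\star)=b^w$. If $\max_iw_i=1$, then $F_w\in\Delta$ and $w(F_w)=w$.
\end{theorem}
\begin{proof}
By \cref{lem:field}~(i) we may assume that $\FF$ is algebraically closed. We already know that $F_w$ is monotone and submultiplicative. The product of optimal hashes for $s^{\otimes n}$ and $t^{\otimes n}$ is a hash for $(s\otimes t)^{\otimes n}$. So \cref{lem:cut} gives $A_w(s^{\otimes n})A_w(t^{\otimes n})\leq F_w(s\otimes t)^n$, and \cref{cor:uniform} gives $F_w(s)F_w(t)\leq F_w(s\otimes t)$.

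We have $F_w(\un{b}_\star)\leq P_w(\un{b}_\star)=b^w$. The hash that consists of identity maps has value $b^w$, so equality holds.

Now let $w_j=1$. Then $r=F_w(\un{r}_{jk})\leq F_w(\un{r})\leq P_w(\un{r})=r$. Additivity follows by the binomial argument of \cite[Theorem~2.4]{VZ26}, which we repeat. Let $s,t\neq0$. Since $(s\oplus t)^{\otimes n}$ restricts to $\un{\binom nl}\otimes s^{\otimes l}\otimes t^{\otimes(n-l)}$ for every $l$, we get
\[
(F_w(s)+F_w(t))^n\leq(n+1)F_w(s\oplus t)^n .
\]
For $x>F_w(s)$ and $y>F_w(t)$ there is a constant $c$ with $C_w(s^{\otimes l})\leq cx^l$ and $C_w(t^{\otimes l})\leq cy^l$ for all $l\geq0$. So \cref{lem:cost}~(i) gives $F_w(s\oplus t)^n\leq c^2(x+y)^n$. Taking $n$th roots in both inequalities proves additivity.
\end{proof}

\subsection{Reverse monotonicity and the lower bound}

For $f\in\Delta$, the function $r\mapsto f(\un{r}_{ij})$ is monotone and multiplicative, so $f(\un{r}_{ij})=r^{\log f(\un2_{ij})}$. In particular $f(\un{b}_\star)=b^{w(f)}$.

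\begin{theorem}\label{th:lower}
Every $f\in\Delta$ satisfies $f\geq F_{w(f)}$.
\end{theorem}

We will use two facts from \cite{VZ26}, both valid over every field. First, $\GL(\FF^n)$ has a finite subgroup that spans $\End(\FF^n)$ \cite[Lemma~4.9]{VZ26}. Second, if a finite group acts irreducibly on $V$ and $I\subseteq V$ is a nonzero subspace, then $V$ is a sum of at most $\frac{\dim V}{\dim I}(1+\ln\dim V)$ translates of $I$ \cite[Lemma~3.7 and the remark after it]{VZ26}. The next lemma is their reverse monotonicity \cite[Lemma~3.8]{VZ26}, applied to star tensors.

\begin{lemma}\label{lem:reverse}
Let $t$ be a tensor over $\FF$, and let $L$ be a hash for $t$ over $\overline\FF$. Then $f(t)\geq\val_{w(f)}(L,t)$ for every $f\in\Delta$.
\end{lemma}
\begin{proof}
Let $L$ have sizes $(a,b)$, let $U$ be the support of $t$, and write $w=w(f)$. We work over $\overline\FF$. Applying $L_1,\ldots,L_m$ to the first $m$ legs of $t\otimes\un{a}_\star$ gives a tensor $t'$ with support $I=L(U\otimes\overline\FF^a)$. This space has dimension $|a|\rk(L,t)$, which we may assume is positive.

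By the first fact, a finite subgroup of $\prod_i\GL(\overline\FF^{b_i})$ acts irreducibly on $\overline\FF^b$. By the second, there are elements $h_1,\ldots,h_q$ of it with $\sum_jh_jI=\overline\FF^b$ and
\[
q\leq\frac{|b|(1+\ln|b|)}{|a|\rk(L,t)}.
\]
Add the tensors $h_jt'$, placing their last legs in independent summands. The result is a restriction of $\un{q}\otimes t'$ with support $\overline\FF^b$, so it restricts to $\un{b}_\star$. Thus $\un{b}_\star\leq\un{q}\otimes t\otimes\un{a}_\star$ over $\overline\FF$. By \cref{lem:field}~(ii), $b^w\leq qf(t)a^w$, which gives
\[
f(t)\geq\frac{\val_w(L,t)}{1+\ln|b|}.
\]
Applying this to $L^{\otimes n}$ and $t^{\otimes n}$ and taking $n$th roots removes the denominator.
\end{proof}

\begin{proof}[Proof of \cref{th:lower}]
By \cref{lem:reverse}, $f(t)^n\geq A_{w(f)}(t^{\otimes n})$, where the right-hand side is computed over $\overline\FF$. By \cref{cor:uniform} and \cref{lem:field}~(i), its $n$th root tends to $F_{w(f)}(t)$.
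\end{proof}

\section{Star tensors and commutative rank}

In this section we will combine the two theorems of \cref{sec:spectrum} with Strassen duality.

\subsection{Asymptotic restrictions to star tensors}

\begin{theorem}\label{th:star}
Let $t$ be a tensor, and let $a,b$ be vectors of $m$ positive integers. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\un{b}_\star\lesssim t\otimes\un{a}_\star$.
\item $(b/a)^w\leq F_w(t)$ for every $w\in[0,1]^m$ with $\max_iw_i=1$.
\item $(b/a)^w\leq F_w(t)$ for every $w\in[0,1]^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
All three fail for $t=0$, so let $t\neq0$. \Cref{th:spectral} shows that (i) implies (ii). Since $F_{uw}=F_w^u$ and $F_0(t)=1$, (ii) implies (iii). Suppose (iii) holds, and let $f\in\Delta$. By \cref{th:lower},
\[
f(t\otimes\un{a}_\star)\geq F_{w(f)}(t)\,a^{w(f)}\geq b^{w(f)}=f(\un{b}_\star).
\]
Strassen duality gives (i).
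\end{proof}

\subsection{The formula for asymptotic commutative rank}

\begin{theorem}\label{th:acr}
Every tensor $t$ satisfies $\ACR(t)=\min\{F_w(t):w\in[0,1]^m,\ w_1=1\}$.
\end{theorem}
\begin{proof}
Let $t\neq0$. The minimum exists by \cref{lem:weights}. Call it $\mu$, and note that $\mu\geq1$.

If $\CR(t^{\otimes n})=r$, then $\un{r}_{1k}\leq t^{\otimes n}$ over $\overline\FF$. For $w_1=1$, \cref{th:spectral} and \cref{lem:field} give $r\leq F_w(t)^n$. So $\ACR(t)\leq\mu$.

For the converse, we first show that $F_w(t)\geq\mu^{w_1}$ for every $w\in[0,1]^m$. This is clear if $w_1=0$. If $u=w_1>0$, then $v=(w\wedge u)/u$ lies in $[0,1]^m$ and has $v_1=1$, so \cref{lem:weights} gives
\[
F_w(t)\geq F_{w\wedge u}(t)=F_v(t)^u\geq\mu^u .
\]
Now let $n\geq1$ and $r=\lfloor\mu^n\rfloor$. Then $r^{w_1}\leq F_w(t^{\otimes n})$ for all $w$, so $\un{r}_{1k}\lesssim t^{\otimes n}$ by \cref{th:star}. Hence the identity matrix of size $r^l$ is a sum of $2^{o(l)}$ matrices, each of which is a restriction of $t^{\otimes nl}$. One of them has rank at least $r^l2^{-o(l)}$. Therefore $\ACR(t)\geq\lfloor\mu^n\rfloor^{1/n}$, and letting $n\to\infty$ finishes the proof.
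\end{proof}

The matrices in the last step are defined over $\FF$. So even over a finite field, the same rate is reached by contracting the middle legs with vectors over $\FF$ itself.

\begin{corollary}
The asymptotic commutative rank of a tensor over $\mathbb Q$ or over a finite field is a computable real number.
\end{corollary}
\begin{proof}
The numbers $\CR(t^{\otimes n})^{1/n}$ converge to it and never exceed it. By \cref{th:acr} and \cref{lem:weights}, it is the infimum of $(\sum_jP_w(t_j))^{1/n}$ over all $n$, all rational $w$ with $w_1=1$, and all decompositions $t^{\otimes n}=\sum_jt_j$. These can be enumerated.
\end{proof}

\section{Rigidity and minimality}

In this section we will show that chain functionals are determined by their values on matrices, and deduce that none of them can be omitted from \cref{th:acr}. For $f\in\Delta$ and $l\in[m]$, write $p_l(f)=\log f(\un2_{l,l+1})$. Then $\log f(\mathsf P)=\sum_lp_l(f)\geq1$.

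\subsection{The spectral points that are minimal on the path tensor}

\begin{theorem}\label{th:rigid}
A spectral point $f$ satisfies $f(\mathsf P)=2$ if and only if $f=F_w$ for some $w$ with $1=w_1\geq\cdots\geq w_m\geq0$. In that case $p_l(f)=w_l-w_{l+1}$ for all $l\in[m]$, where $w_{m+1}=0$.
\end{theorem}
\begin{proof}
For such a $w$, we have $2\leq F_w(\mathsf P)\leq P_w(\mathsf P)=2$. Conversely, let $f(\mathsf P)=2$, and write $p_l=p_l(f)$ and $w=w(f)$.

We first show that $w_1=1$. We use a degeneration of the cycle tensor, due to Strassen \cite{Str87} for $k=3$ and to Vrana and Christandl \cite{VC17} in general. The terms of $\un{n}_{12}\otimes\cdots\otimes\un{n}_{k-1,k}\otimes\un{n}_{1k}$ are indexed by $x\in[n]^k$. Leg $l\geq2$ carries the pair $(x_{l-1},x_l)$, and leg $1$ carries $(x_k,x_1)$. Scale the basis vectors of the legs by powers of a variable so that the term $x$ gets the exponent
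\[
(k-1)\sum_{l=2}^k(x_l-x_{l-1})^2-(x_k-x_1)^2 .
\]
By the Cauchy--Schwarz inequality this exponent is nonnegative, and it is zero exactly when $x$ is an arithmetic progression. There are $\Omega(n^2)$ progressions, and each is determined by the pair on any one leg. So the cycle tensor degenerates to a unit tensor of size $\Omega(n^2)$. Spectral points are monotone under degeneration \cite{Str88}, so $\sum_lp_l+w_1\geq2$. Since $\sum_lp_l=1$ and $w_1\leq1$, we get $w_1=1$.

For $l<m$ we have $\un2_{lk}\leq\un2_{l,l+1}\otimes\un2_{l+1,k}$, so $w_l-w_{l+1}\leq p_l$, and $w_m=p_m$ by definition. Both sides sum to $1$ over $l\in[m]$. Hence $w_l-w_{l+1}=p_l\geq0$ for all $l$.

Every nonzero tensor $t$ is a restriction of $\bigotimes_{l=1}^m\un{\R_{[l]}(t)}_{l,l+1}$. To see this, let $Y_l$ be the $[l]$-support of $t$, and express a basis of each $Y_l\subseteq Y_{l-1}\otimes V_l$ in terms of a basis of $Y_{l-1}$. Therefore $f(t)\leq\prod_l\R_{[l]}(t)^{p_l}=P_w(t)$. By additivity $f\leq C_w$, and by multiplicativity $f\leq F_w$. \Cref{th:lower} gives the reverse inequality.
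\end{proof}

By \cref{lem:weights} and \cref{th:rigid}, the map $f\mapsto(p_1(f),\ldots,p_m(f))$ is a homeomorphism from $\{f\in\Delta:f(\mathsf P)=2\}$ onto the simplex of probability distributions on $[m]$.

\subsection{Every chain functional is needed}

\begin{theorem}\label{th:minimal}
Let $\mathcal Z\subseteq\Delta$ be closed, and suppose that $\ACR(t)=\min_{f\in\mathcal Z}f(t)$ for every tensor $t$. Then $F_w\in\mathcal Z$ for every $w\in[0,1]^m$ with $w_1=1$.
\end{theorem}
\begin{proof}
By continuity it suffices to treat rational $w$. Relabel the legs $2,\ldots,m$ so that $w$ is nonincreasing, and write $w_l-w_{l+1}=e_l/D$ with integers $e_l\geq0$ and $D=\sum_le_l$. Let
\begin{equation}\label{eq:witness}
t=\bigoplus_{l=1}^m\ \un{2^{e_l}}\otimes\bigotimes_{j\in[m]\setminus\{l\}}\un{2^D}_{j,j+1}.
\end{equation}
Let $f\in\Delta$, and put $\sigma=\sum_lp_l(f)\geq1$. By the inequality of arithmetic and geometric means,
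\[
f(t)=\sum_{l=1}^m2^{e_l+D(\sigma-p_l(f))}\geq m\,2^{(D+D(m-1)\sigma)/m}\geq m\,2^D .
\]
Equality holds throughout exactly when $\sigma=1$ and $p_l(f)=e_l/D$ for all $l$. By \cref{th:rigid}, this happens exactly when $f=F_w$. So $F_w$ is the only minimiser of $f(t)$ on $\Delta$. By \cref{th:acr}, $\ACR(t)=F_w(t)$. Hence $F_w\in\mathcal Z$.
\end{proof}

\begin{example}
Let $k=4$ and $w=(1,2/3,1/3)$, and take $e_1=e_2=e_3=1$ in \eqref{eq:witness}. Then $\CR(t)=6$, while each flattening that separates leg $1$ from leg $4$ has rank at least $34$. The asymptotic commutative rank is $24$, and the chain functional $F_w$ is the only spectral point that takes this value at $t$.
\end{example}

\end{document}
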